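\documentclass[11pt]{amsart}

\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{claim}{Claim}

\def\A{\mathsf{O}}
\def\B{\mathsf{P}}
\def\OP{\mathsf{OP}}
\def\PP{\mathsf{PP}}
\def\ONE{\mathsf{ONE}}
\def\TWO{\mathsf{TWO}}
\def\Gone{\mathsf{G}_{1}}
\def\Gfin{\mathsf{G}_{\mathrm{fin}}}
\def\SIGMA{\mathsf{o}}
\def\TAU{\mathsf{p}}
\def\Seq{\mathrm{Seq}}
\def\last{\mathrm{last}}
\def\cat{{}^\frown}

\begin{document}

\title{An undetermined point-picking game in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the point-picking game of Berner and Juh\'asz, Player $\A$ names non-empty open subsets of a space, Player $\B$ picks a point in each of them, and $\A$ wins when the chosen points form a dense set. Regular spaces on which this game is undetermined have been known since 1984 under additional set-theoretic hypotheses. We construct one in ZFC. Our space is countable, homogeneous, zero-dimensional and strictly Fr\'echet, and the game on it is undetermined in every countably infinite length. So are the two games in which one selects a point, or a finite set, from each member of a sequence of dense sets.
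\end{abstract}

\maketitle

{\em Throughout, ``space'' means a non-empty Tychonoff space. No axioms beyond ZFC are used.\/}

We write $\omega$ for the set of non-negative integers and identify $m\in\omega$ with $\{0,\dots,m-1\}$. The relation $A\subseteq^* B$ means that $A\setminus B$ is finite.

A family of non-empty subsets of a space $X$ is a {\em $\pi$-network\/} if each non-empty open subset of $X$ contains one of its members. A {\em $\pi$-base\/} is a $\pi$-network consisting of open sets.

\section{Introduction}

\begin{definition}\label{def:properties}
We say that a space $X$:
\begin{itemize}
\item[(i)] has {\em countable $\pi$-weight\/} if it has a countable $\pi$-base;
\item[(ii)] is {\em R-separable\/} if, given dense sets $D_n\subseteq X$ for $n\in\omega$, there are points $x_n\in D_n$ such that $\{x_n:n\in\omega\}$ is dense in $X$;
\item[(iii)] is {\em Fr\'echet\/} if each point in the closure of a set $Y\subseteq X$ is the limit of a sequence in $Y$;
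\item[(iv)] is {\em strictly Fr\'echet\/} if, whenever $x\in\overline{Y_n}$ for all $n\in\omega$, there are points $y_n\in Y_n$ converging to $x$.
\end{itemize}
\end{definition}

Property (ii) was studied by Scheepers \cite{Sch} and received its name in \cite{BBM}. Both (i) and (ii) are tied to the {\em point-picking game\/} $\PP(X)$ of Berner and Juh\'asz \cite{BJ}. In round $n\in\omega$ of this game, Player $\A$ names a non-empty open set $U_n\subseteq X$ and Player $\B$ picks a point $x_n\in U_n$. Player $\A$ wins exactly when $\{x_n:n\in\omega\}$ is dense in $X$. Berner and Juh\'asz proved that $\A$ has a winning strategy if and only if $X$ has countable $\pi$-weight. This gives the top line of Diagram~1; the rest is explained in Remark~\ref{rem:diagram}.

\[
\begin{array}{c}
X\text{ has countable $\pi$-weight}\ \longleftrightarrow\ \A\text{ has a winning strategy in }\PP(X)\\[3pt]
\big\downarrow{\scriptstyle (a)}\\[3pt]
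\B\text{ has no winning strategy in }\PP(X)\\[3pt]
\big\downarrow{\scriptstyle (b)}\\[3pt]
X\text{ is R-separable}\\[3pt]
\big\downarrow{\scriptstyle (c)}\\[3pt]
\text{all dense subspaces of $X$ are separable}\ \longleftrightarrow\ \B\text{ has no stationary winning strategy}
\end{array}
\]
\begin{center}
Diagram 1.
\end{center}
\medskip

A counterexample to the converse of arrow (a) is the same thing as a space on which neither player has a winning strategy. Such spaces are called {\em neutral\/}. Berner and Juh\'asz \cite{BJ} built a neutral space from $\diamondsuit$, and Juh\'asz \cite{J} built one from Martin's axiom for countable posets. By the results of Scheepers \cite{Sch}, the function space $C_p(Y)$ is neutral when $Y$ is an uncountable set of reals all of whose finite powers have the Rothberger property. Each of these hypotheses yields an uncountable set of strong measure zero, so they all fail in Laver's model \cite{L}. The problem of finding a neutral space in ZFC goes back to \cite{BJ,J} and was taken up again by Dow and Gruenhage \cite{DG}. We know of no earlier solution.

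The closest ZFC result known to us is due to Dow \cite{D}, who constructed a countable Fr\'echet space of uncountable $\pi$-weight. Countable Fr\'echet spaces are R-separable \cite{GS}, so his example shows that the composition of arrows (a) and (b) cannot be reversed. R-separability, however, only defeats a sequence of dense sets fixed in advance, while a strategy may adapt to the play.

In this paper we solve the problem, and we do so for all countable lengths of the game at once.

\begin{theorem}\label{thm:main}
There is a countable, homogeneous, zero-dimensional, strictly Fr\'echet space on which the point-picking game of length $\gamma$ is undetermined for every ordinal $\gamma$ with $\omega\le\gamma<\omega_1$.
\end{theorem}

Our setting is related to the work of Dorantes-Aldama and Shakhmatov \cite{DS} on the open-point games $\OP(X,\mathcal S)$. There the moves are the same as above, and $\B$ wins when the chosen sequence has a given property $\mathcal S$. Their examples concern properties between sequential and countable compactness, and they do not consider density. Like them, we trade a strategy of $\B$ for the dense set of its answers \cite[Theorem 4.4]{DS}, and control the game by prescribing the convergent sequences of the space through a combinatorial family that exists in ZFC \cite[Theorem 8.1]{DS}. As in \cite[Theorem 6.1]{DS}, finite sequences serve as points, so that a point carries a record of the steps leading to it. Their family is a van Douwen MAD family, and ours is a Hausdorff gap. One side of the gap supplies convergent sequences, which defeat every strategy of $\B$. The other side supplies open sets, which defeat every strategy of $\A$.

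Two ingredients are not ours. Gaps are a familiar source of strictly Fr\'echet spaces with a single non-isolated point; see Nyikos \cite{N}. The device of working with a sequential topology on the tree of finite sequences, and obtaining zero-dimensionality because convergence passes to initial segments, is due to Dow \cite{D}.

Here is the plan. Section~\ref{sec:games} defines the games and gives a condition under which $\B$ has no winning strategy. Section~\ref{sec:gap} contains two combinatorial lemmas about gaps. The space is constructed in Section~\ref{sec:space}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:arrow}. In Section~\ref{sec:finite} we show that the selection games on the same space are undetermined as well. Section~\ref{sec:questions} lists some questions.

\section{The point-picking game and two selection games}\label{sec:games}

\begin{notation}
For a set $Y$, let $\Seq(Y)$ be the set of finite sequences in $Y$, the empty sequence $\emptyset$ included. The concatenation of sequences $s$ and $u$ is $s\cat u$, and $s\cat y$ is $s$ followed by the single term $y$. We write $s\subseteq t$ when $s$ is an initial segment of $t$, and $\last(s)$ for the last term of a non-empty finite sequence $s$. The family of non-empty open subsets of a space $X$ is $\mathcal O(X)$.
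\end{notation}

\begin{definition}\label{def:games}
Let $X$ be a space and $\gamma$ an infinite ordinal. Each of the following games has one round for each $\xi<\gamma$.

(i) In round $\xi$ of $\PP^\gamma(X)$, Player $\A$ names $U_\xi\in\mathcal O(X)$ and Player $\B$ picks $x_\xi\in U_\xi$. Player $\A$ wins if $\{x_\xi:\xi<\gamma\}$ is dense in $X$, and $\B$ wins otherwise. Thus $\PP^\omega(X)=\PP(X)$.

(ii) In round $\xi$ of $\Gfin^\gamma(X)$, Player $\ONE$ names a dense set $D_\xi\subseteq X$ and Player $\TWO$ picks a finite set $F_\xi\subseteq D_\xi$. Player $\TWO$ wins if $\bigcup_{\xi<\gamma}F_\xi$ is dense in $X$, and $\ONE$ wins otherwise.

(iii) The game $\Gone^\gamma(X)$ is $\Gfin^\gamma(X)$ with the added rule that each $F_\xi$ is a singleton.

A {\em strategy\/} for a player is a function that assigns a legal move to each possible sequence of the opponent's previous moves. It is {\em stationary\/} if its value depends only on the opponent's latest move, and {\em winning\/} if its owner wins every play that follows it. A game is {\em undetermined\/} if neither player has a winning strategy.
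\end{definition}

For $\gamma=\omega$, the games in (ii) and (iii) are usually denoted by $\Gfin(\mathcal D,\mathcal D)$ and $\Gone(\mathcal D,\mathcal D)$; see \cite{Sch}.

\begin{remark}\label{rem:diagram}
The game $\PP(X)$ is the game $\OP(X,\mathcal S)$ of \cite{DS} for the property $\mathcal S$ of not being dense. Hence the bottom line of Diagram~1 is a case of \cite[Theorem 4.4]{DS}. Arrow (a) holds because the two players cannot both have winning strategies. If dense sets $D_n$ witness that $X$ is not R-separable, then $\B$ wins by picking $x_n\in U_n\cap D_n$; this gives (b). For (c), apply R-separability to a constant sequence of dense sets.
\end{remark}

We shall use the following condition on a space $X$:
\begin{itemize}
\item[$(*)$] for every countable family $\mathcal D$ of dense subsets of $X$, there is a countable $\pi$-network $\mathcal N$ of $X$ such that $N\cap D\neq\emptyset$ whenever $N\in\mathcal N$ and $D\in\mathcal D$.
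\end{itemize}
A countable $\pi$-base would serve as $\mathcal N$ for all $\mathcal D$ simultaneously. In our example, $\mathcal N$ will depend on $\mathcal D$ and will not consist of open sets. The next proof is the standard unfolding of a strategy into a countable tree, with one dense set at each node.

\begin{theorem}\label{thm:criterion}
Let $X$ be a countable space satisfying $(*)$, and let $\gamma$ be an infinite ordinal. Then:
\begin{itemize}
\item[(i)] $\B$ has no winning strategy in $\PP^\gamma(X)$;
\item[(ii)] $\ONE$ has no winning strategy in $\Gone^\gamma(X)$ or in $\Gfin^\gamma(X)$.
\end{itemize}
\end{theorem}

\begin{proof}
In each case it suffices to produce a dense set in the first $\omega$ rounds of a play following the given strategy, since later rounds only add points.

(i) Let $\TAU$ be a strategy for $\B$. For $\sigma\in\Seq(\mathcal O(X))$, put
\[
D_\sigma=\{\TAU(\sigma\cat U):U\in\mathcal O(X)\}.
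\]
This set is dense because $\TAU(\sigma\cat U)\in U$. For each $x\in D_\sigma$, fix $U_{\sigma,x}\in\mathcal O(X)$ with $\TAU(\sigma\cat U_{\sigma,x})=x$. Let $T$ be the smallest subset of $\Seq(\mathcal O(X))$ that contains $\emptyset$ and contains $\sigma\cat U_{\sigma,x}$ whenever $\sigma\in T$ and $x\in D_\sigma$. Since $X$ is countable, so is $T$. Apply $(*)$ to $\{D_\sigma:\sigma\in T\}$ to get a $\pi$-network $\{N_n:n\in\omega\}$.

Start with $\sigma_0=\emptyset$. Given $\sigma_n\in T$, choose $x_n\in N_n\cap D_{\sigma_n}$ and put $U_n=U_{\sigma_n,x_n}$ and $\sigma_{n+1}=\sigma_n\cat U_n\in T$. Then $x_n=\TAU(U_0,\dots,U_n)$ for all $n$, so these moves follow $\TAU$. The set $\{x_n:n\in\omega\}$ meets every member of a $\pi$-network, so it is dense. Thus $\TAU$ is not winning.

(ii) Fix a strategy for $\ONE$ in either game. Its values on finite sequences of singletons form a countable family of dense sets. Let $\{N_n:n\in\omega\}$ be a $\pi$-network given by $(*)$ for this family. In round $n$, Player $\TWO$ can answer $\ONE$'s move $D_n$ with a singleton contained in $N_n\cap D_n$. These answers form a dense set.
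\end{proof}

\section{Two lemmas on a Hausdorff gap}\label{sec:gap}

The following classical theorem is the only outside result on which our construction depends.

\begin{theorem}[Hausdorff \cite{H}]\label{thm:gap}
There are infinite sets $A_\alpha,B_\alpha\subseteq\omega$ for $\alpha<\omega_1$ such that:
\begin{itemize}
\item[(G1)] $A_\alpha\subseteq^*A_\beta$ and $B_\alpha\subseteq^*B_\beta$ whenever $\alpha\le\beta<\omega_1$;
\item[(G2)] $A_\alpha\cap B_\beta$ is finite for all $\alpha,\beta<\omega_1$;
\item[(G3)] if $E\subseteq\omega$ and $A_\beta\subseteq^*E$ for all $\beta<\omega_1$, then $E\cap B_\alpha$ is infinite for some $\alpha<\omega_1$.
\end{itemize}
\end{theorem}

We fix such sets for the rest of the paper.

\begin{definition}\label{def:rich}
A family $\mathcal E$ of finite subsets of $\omega$ is {\em rich\/} if there is $\beta<\omega_1$ such that, for every $k\in\omega$, the set $A_\beta\setminus k$ contains a member of $\mathcal E$.
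\end{definition}

The first lemma transfers information from one side of the gap to the other. Its proof is of a familiar kind; compare \cite{T}.

\begin{lemma}\label{lem:rich}
Let $\mathcal E$ be a family of finite subsets of $\omega$. Suppose that, for every $\alpha<\omega_1$, each infinite subset of $B_\alpha$ contains a member of $\mathcal E$. Then $\mathcal E$ is rich.
\end{lemma}

\begin{proof}
Suppose not. Then there are $k\in\omega$ and an uncountable set $\Gamma\subseteq\omega_1$ such that
\begin{equation}\label{eq:none}
A_\beta\setminus k\text{ contains no member of }\mathcal E\text{ when }\beta\in\Gamma.
\end{equation}
For a finite set $a\subseteq\omega$, let $\Gamma_a=\{\beta\in\Gamma:a\subseteq A_\beta\setminus k\}$. Call $a$ {\em big\/} if $\Gamma_a$ is uncountable. The empty set is big. For a big set $a$, put
\[
E_a=\{n\in\omega:a\cup\{n\}\text{ is big}\}.
\]
The set $\bigcup_{n\notin E_a}\Gamma_{a\cup\{n\}}$ is countable, and each $\beta\in\Gamma_a$ outside it satisfies $A_\beta\setminus k\subseteq E_a$. Hence $A_\beta\subseteq^*E_a$ for uncountably many $\beta$, and therefore for all $\beta<\omega_1$ by (G1). By (G3), the set $E_a\cap B_{\alpha(a)}$ is infinite for some $\alpha(a)<\omega_1$.

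There are only countably many big sets, so some $\alpha<\omega_1$ lies above all the ordinals $\alpha(a)$. By (G1), $E_a\cap B_\alpha$ is infinite for every big $a$. We can therefore choose $n_0<n_1<\cdots$ in $B_\alpha$ recursively so that each set $\{n_0,\dots,n_i\}$ is big. By hypothesis, $\{n_i:i\in\omega\}$ contains some $e\in\mathcal E$. As $e$ is finite, it is contained in a big set, and so in $A_\beta\setminus k$ for some $\beta\in\Gamma$. This contradicts \eqref{eq:none}.
\end{proof}

The second lemma says that countably many successive choices from rich families can be made inside a single set $A_\beta$, even when each family depends on all the earlier choices.

\begin{lemma}\label{lem:long}
Let $0<\gamma<\omega_1$, let $Z$ be a set, and let $e(z)$ be a finite subset of $\omega$ for each $z\in Z$. Suppose that each sequence $p$ in $Z$ of length less than $\gamma$ is assigned a set $R(p)\subseteq Z$ such that $\{e(z):z\in R(p)\}$ is rich. Then there are $\beta<\omega_1$ and a sequence $(z_\xi)_{\xi<\gamma}$ such that
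\[
z_\xi\in R\big((z_\eta)_{\eta<\xi}\big)\quad\text{and}\quad e(z_\xi)\subseteq A_\beta\qquad\text{for all }\xi<\gamma.
\]
\end{lemma}

\begin{proof}
By a {\em position\/} we mean a sequence in $Z$ of countable length. Extend $R$ to all positions by putting $R(p)=R(\emptyset)$ when $p$ has length at least $\gamma$. Call $q=(z_\xi)_{\xi<\delta}$ a {\em continuation of $p$ inside $S\subseteq\omega$\/} if
\[
z_\xi\in R\big(p\cat(z_\eta)_{\eta<\xi}\big)\quad\text{and}\quad e(z_\xi)\subseteq S\qquad\text{for all }\xi<\delta.
\]
We prove the following statement by induction on $\delta<\omega_1$.
\begin{itemize}
\item[$(\mathrm I_\delta)$] For every position $p$ there is $\beta<\omega_1$ such that, for every $k\in\omega$, the position $p$ has a continuation of length $\delta$ inside $A_\beta\setminus k$.
\end{itemize}
The lemma is the case $\delta=\gamma$, $p=\emptyset$, $k=0$.

Statement $(\mathrm I_0)$ is trivial, and $(\mathrm I_1)$ is the hypothesis. Let $\delta\ge2$, and write $\delta=\delta_0+\delta_1+\cdots$ with $\delta_n<\delta$ for all $n\in\omega$. (For a successor ordinal $\delta$, take its predecessor, then $1$, then zeros. For a limit ordinal, take the successive differences of an increasing cofinal $\omega$-sequence starting at $0$.) For each position $r$ and each $n\in\omega$, use $(\mathrm I_{\delta_n})$ to fix an ordinal $\beta(r,n)<\omega_1$ and, for each $k\in\omega$, a continuation $q(r,n,k)$ of $r$ of length $\delta_n$ inside $A_{\beta(r,n)}\setminus k$.

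Let $p$ be a position. Let $Q$ be the smallest set that contains $p$ and contains $r\cat q(r,n,k)$ whenever $r\in Q$ and $n,k\in\omega$. This set is countable, so we can choose $\beta<\omega_1$ above $\beta(r,n)$ for all $r\in Q$ and $n\in\omega$.

To see that $\beta$ works, fix $k\in\omega$ and put $r_0=p$. Given $r_n\in Q$, use (G1) to find $k_n$ with
\[
A_{\beta(r_n,n)}\setminus k_n\subseteq A_\beta\setminus k,
\]
and put $q_n=q(r_n,n,k_n)$ and $r_{n+1}=r_n\cat q_n\in Q$. Then $q_0\cat q_1\cat\cdots$ is a continuation of $p$ of length $\delta$ inside $A_\beta\setminus k$.
\end{proof}

\section{A topology on finite sequences defined by the gap}\label{sec:space}

From now on, $X=\Seq(\omega)$. For $t\in X$, $\alpha<\omega_1$ and $m\in\omega$, let
\[
[t]=\{s\in X:t\subseteq s\}\qquad\text{and}\qquad N(t,\alpha,m)=\{t\cat u:u\in\Seq(B_\alpha\setminus m)\}.
\]
The sets $N(t,\alpha,m)$ contain $t$ and decrease as $m$ grows. Clearly,
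\begin{equation}\label{eq:trans}
s\in N(t,\alpha,m)\quad\text{implies}\quad N(s,\alpha,m)\subseteq N(t,\alpha,m).
\end{equation}
Moreover, (G1) shows that
\begin{equation}\label{eq:mono}
\text{if $\alpha\le\beta$ and $l\in\omega$, then $N(t,\alpha,m)\subseteq N(t,\beta,l)$ for some $m\in\omega$.}
\end{equation}

\begin{definition}\label{def:topology}
A set $V\subseteq X$ is {\em open\/} if, for every $t\in V$ and every $\alpha<\omega_1$, there is $m\in\omega$ with $N(t,\alpha,m)\subseteq V$.
\end{definition}

Unions and finite intersections of such sets are again of this kind, so this defines a topology on $X$. For $C\subseteq\omega$ and $\beta<\omega_1$, put
\[
D(C)=\{s\in X\setminus\{\emptyset\}:\last(s)\in C\}\qquad\text{and}\qquad W_\beta=\Seq(\omega\setminus A_\beta).
\]

\begin{theorem}\label{thm:space}
With this topology, $X$ has the following properties.
\begin{itemize}
\item[(i)] $X$ is Hausdorff and zero-dimensional (hence Tychonoff), and $X$ is homogeneous.
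\item[(ii)] $X$ is strictly Fr\'echet.
\item[(iii)] $X$ satisfies $(*)$.
\item[(iv)] If $C$ is an infinite subset of some $B_\alpha$, then $D(C)$ is dense in $X$.
\item[(v)] For every $\beta<\omega_1$, the set $W_\beta$ is non-empty, open and disjoint from $D(A_\beta)$.
\end{itemize}
\end{theorem}

\begin{proof}
We divide the argument into claims.

\begin{claim}\label{cl:cones}
Each set $[t]$ is clopen, and $X$ is Hausdorff.
\end{claim}

\begin{proof}
If $s\in[t]$, then $N(s,\alpha,0)\subseteq[t]$ for all $\alpha$, so $[t]$ is open. Let $s\notin[t]$, and let $m$ exceed all terms of $t$. If $t\subseteq s\cat u$, then $t$ is longer than $s$, so the first term of $u$ is a term of $t$ and is less than $m$. Hence $N(s,\alpha,m)\cap[t]=\emptyset$ for all $\alpha$, and $[t]$ is closed. Two distinct points can be labelled $s,t$ so that $t\not\subseteq s$, and then the clopen set $[t]$ separates them.
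\end{proof}

\begin{claim}\label{cl:zero}
$X$ is zero-dimensional.
\end{claim}

\begin{proof}
Let $V$ be open and $t\in V$. Put
\[
W=\{s\in[t]: r\in V\text{ whenever }t\subseteq r\subseteq s\}.
\]
Then $t\in W\subseteq V$. Since $W=[t]\setminus\bigcup\{[r]:r\in[t]\setminus V\}$, the set $W$ is closed by Claim~\ref{cl:cones}.

To see that $W$ is open, let $s\in W$ and $\alpha<\omega_1$. Choose $m$ with $N(s,\alpha,m)\subseteq V$. Suppose that $s'\in N(s,\alpha,m)$ and $t\subseteq r\subseteq s'$. Either $r\subseteq s$, and then $r\in V$ because $s\in W$; or $s\subseteq r$, and then $r\in N(s,\alpha,m)\subseteq V$. Thus $N(s,\alpha,m)\subseteq W$.
\end{proof}

\begin{claim}\label{cl:homogeneous}
$X$ is homogeneous.
\end{claim}

\begin{proof}
The bijection $h_t:X\to[t]$ given by $h_t(u)=t\cat u$ maps $N(u,\alpha,m)$ onto $N(h_t(u),\alpha,m)$. As $[t]$ is open, $h_t$ is a homeomorphism. For distinct $s,t\in X$, the homeomorphism $g=h_t\circ h_s^{-1}:[s]\to[t]$ sends $s$ to $t$. By Claims~\ref{cl:cones} and~\ref{cl:zero}, there is a clopen set $U$ with $s\in U\subseteq[s]$ and $U\cap g(U)=\emptyset$. The set $g(U)$ is also clopen in $X$. The map that equals $g$ on $U$, $g^{-1}$ on $g(U)$ and the identity elsewhere is a homeomorphism of $X$ sending $s$ to $t$.
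\end{proof}

This proves (i). Say that an ordinal $\alpha<\omega_1$ {\em links\/} a point $t$ to a set $Y\subseteq X$ if $N(t,\alpha,m)\cap Y\neq\emptyset$ for all $m\in\omega$. By \eqref{eq:mono}, every larger countable ordinal then links $t$ to $Y$ as well.

\begin{claim}\label{cl:closure}
A point $t$ belongs to $\overline Y$ if and only if some $\alpha<\omega_1$ links $t$ to $Y$.
\end{claim}

\begin{proof}
Let $Y'$ be the set of points linked to $Y$ by some ordinal. Then $Y\subseteq Y'\subseteq\overline Y$ by Definition~\ref{def:topology}, so it suffices to prove that $Y'$ is closed. By the same definition, this amounts to showing that every point linked to $Y'$ belongs to $Y'$.

Suppose that $\alpha$ links $t$ to $Y'$, and choose $s_m\in N(t,\alpha,m)\cap Y'$ for each $m\in\omega$. A countable set of countable ordinals is bounded in $\omega_1$, so a single $\beta\ge\alpha$ links every $s_m$ to $Y$. Let $l\in\omega$. By \eqref{eq:mono}, some $s_m$ lies in $N(t,\beta,l)$. By \eqref{eq:trans}, the set $N(t,\beta,l)$ contains $N(s_m,\beta,l)$, which meets $Y$. Hence $\beta$ links $t$ to $Y$, and $t\in Y'$.
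\end{proof}

\begin{claim}\label{cl:frechet}
$X$ is strictly Fr\'echet.
\end{claim}

\begin{proof}
Let $t\in\overline{Y_n}$ for all $n\in\omega$. By Claim~\ref{cl:closure}, a single $\alpha<\omega_1$ links $t$ to every $Y_n$. Choose $y_n\in N(t,\alpha,n)\cap Y_n$. Each open neighbourhood of $t$ contains some $N(t,\alpha,m)$, and hence contains $y_n$ for all $n\ge m$.
\end{proof}

\begin{claim}\label{cl:star}
$X$ satisfies $(*)$.
\end{claim}

\begin{proof}
Let $\mathcal D$ be a countable family of dense sets. Since $X\times\mathcal D$ is countable, Claim~\ref{cl:closure} gives a single $\alpha<\omega_1$ that links every $t\in X$ to every $D\in\mathcal D$. The countable family
\[
\mathcal N=\{N(t,\alpha,m):t\in X,\ m\in\omega\}
\]
is a $\pi$-network by Definition~\ref{def:topology}, and each of its members meets each $D\in\mathcal D$.
\end{proof}

Claims~\ref{cl:frechet} and~\ref{cl:star} give (ii) and (iii). For (iv), note that $t\cat n\in N(t,\alpha,m)\cap D(C)$ whenever $n\in C\setminus m$. Thus $\alpha$ links every point to $D(C)$.

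For (v), we have $\emptyset\in W_\beta$, and no term of a sequence in $W_\beta$ belongs to $A_\beta$. Given $t\in W_\beta$ and $\alpha<\omega_1$, use (G2) to choose $m$ with $A_\beta\cap B_\alpha\subseteq m$. Then $N(t,\alpha,m)\subseteq W_\beta$, so $W_\beta$ is open.
\end{proof}

\section{Example showing that arrow (a) of Diagram 1 is not reversible}\label{sec:arrow}

Together with items (i) and (ii) of Theorem~\ref{thm:space}, the next theorem proves Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:neutral}
Let $X$ be the space from Theorem~\ref{thm:space}. If $\omega\le\gamma<\omega_1$, then $\PP^\gamma(X)$ is undetermined.
\end{theorem}

\begin{proof}
Player $\B$ has no winning strategy, by Theorems~\ref{thm:criterion}(i) and~\ref{thm:space}(iii).

Let $\SIGMA$ be a strategy for $\A$. Put $Z=X\setminus\{\emptyset\}$ and $e(x)=\{\last(x)\}$ for $x\in Z$. For a sequence $p$ in $Z$ of length less than $\gamma$, let $R(p)=\SIGMA(p)\cap Z$.

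If $C$ is an infinite subset of some $B_\alpha$, then $D(C)$ meets the non-empty open set $\SIGMA(p)$ by Theorem~\ref{thm:space}(iv). So $e(x)\subseteq C$ for some $x\in R(p)$. By Lemma~\ref{lem:rich}, the family $\{e(x):x\in R(p)\}$ is rich.

Lemma~\ref{lem:long} now gives $\beta<\omega_1$ and points $x_\xi$ for $\xi<\gamma$ such that
\[
x_\xi\in\SIGMA\big((x_\eta)_{\eta<\xi}\big)\cap D(A_\beta)\qquad\text{for all }\xi<\gamma.
\]
These points are the moves of $\B$ in a play following $\SIGMA$. By Theorem~\ref{thm:space}(v), they all miss the non-empty open set $W_\beta$. Hence $\B$ wins this play, and $\SIGMA$ is not winning.
\end{proof}

\begin{cor}\label{cor:arrow}
There is a countable neutral space. Equivalently, arrow {\rm(a)} of Diagram~1 is not reversible, even for countable spaces.
\end{cor}

If $X$ had a countable $\pi$-base, then $\A$ would win $\PP(X)$ by listing it. So we also obtain a version of Dow's theorem \cite{D} with a stronger convergence property. (Dow's space has $\pi$-weight at least $\mathfrak b$, which we do not claim for ours.)

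\begin{cor}\label{cor:weight}
There is a countable, homogeneous, zero-dimensional, strictly Fr\'echet space of uncountable $\pi$-weight.
\end{cor}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:main} cannot be improved in any of the following directions.

(i) The length $\omega_1$ cannot be included. On a countable space, $\A$ wins the game of length $\omega_1$ by naming the complement of the closure of the points picked so far, as long as this set is non-empty. Until then the picked points are distinct, so they become dense at a countable stage.

(ii) No compact space is neutral. By a theorem of Juh\'asz and Shelah \cite{JS}, a compact space of uncountable $\pi$-weight has a non-separable dense subspace, and $\B$ wins by picking points in it.

(iii) In ZFC, ``homogeneous space'' cannot be replaced by ``topological group'' while keeping the other properties. Hru\v s\'ak and Ramos-Garc\'ia \cite{HR} proved it consistent that all separable Fr\'echet groups are metrizable, and $\A$ has a winning strategy on every separable metrizable space.
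\end{remark}

\section{Example showing that the selection games are undetermined}\label{sec:finite}

A winning strategy for $\A$ in the point-picking game gives $\TWO$ a winning strategy in the game $\Gone^\gamma$: he selects a point of $\ONE$'s dense set inside the open set that $\A$ would name. Allowing finite selections can only help $\TWO$. On our space, even this does not give him a winning strategy.

\begin{theorem}\label{thm:finite}
Let $X$ be the space from Theorem~\ref{thm:space}. If $\omega\le\gamma<\omega_1$, then both $\Gone^\gamma(X)$ and $\Gfin^\gamma(X)$ are undetermined.
\end{theorem}

\begin{proof}
Player $\ONE$ has no winning strategy in either game, by Theorems~\ref{thm:criterion}(ii) and~\ref{thm:space}(iii). A winning strategy for $\TWO$ in $\Gone^\gamma(X)$ is also winning in $\Gfin^\gamma(X)$, so it remains to defeat an arbitrary strategy $\mathsf t$ for $\TWO$ in the latter game.

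Let $Z$ be the set of pairs $(D,F)$ such that $D\subseteq X\setminus\{\emptyset\}$ is dense in $X$ and $F$ is a finite subset of $D$. Put $e(D,F)=\{\last(x):x\in F\}$. For a sequence $p=((D_\eta,F_\eta))_{\eta<\xi}$ in $Z$ with $\xi<\gamma$, let
\[
R(p)=\big\{(D,F)\in Z:F=\mathsf t\big((D_\eta)_{\eta<\xi}\cat D\big)\big\}.
\]
If $C$ is an infinite subset of some $B_\alpha$, then $D(C)$ is dense by Theorem~\ref{thm:space}(iv). So $R(p)$ contains a pair $(D(C),F)$, and $e(D(C),F)\subseteq C$. By Lemma~\ref{lem:rich}, the family $\{e(z):z\in R(p)\}$ is rich.

Lemma~\ref{lem:long} gives $\beta<\omega_1$ and a play $((D_\xi,F_\xi))_{\xi<\gamma}$ following $\mathsf t$ in which $F_\xi\subseteq D(A_\beta)$ for all $\xi<\gamma$. By Theorem~\ref{thm:space}(v), the set $\bigcup_{\xi<\gamma}F_\xi$ misses $W_\beta$, so $\ONE$ wins this play.
\end{proof}

Spaces on which $\TWO$ has a winning strategy in $\Gfin^\omega$ are called {\em strategically selectively separable\/}; see \cite{BD}.

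\begin{cor}
There is a countable strictly Fr\'echet space that is not strategically selectively separable, although $\ONE$ has no winning strategy in the game $\Gone^\omega$ on it.
\end{cor}

\section{Open questions}\label{sec:questions}

Remark~\ref{rem:sharp}(iii) concerns only Fr\'echet groups, and so leaves the following question untouched.

\begin{question}
Is there, in ZFC, a neutral topological group?
\end{question}

Our argument gives no upper bound for the $\pi$-weight of $X$ other than $\mathfrak c$.

\begin{question}
Is there, in ZFC, a neutral space of $\pi$-weight exactly $\omega_1$?
\end{question}

Finally, our example says nothing about arrow (b) of Diagram~1.

\begin{question}
Is there, in ZFC, an R-separable space on which $\B$ has a winning strategy in the point-picking game? Can such a space be countable and Fr\'echet?
\end{question}

\begin{thebibliography}{99}

\bibitem{BD} D. Barman and A. Dow, {\em Selective separability and $SS^+$}, Topology Proc. 37 (2011), 181--204.

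\bibitem{BBM} A. Bella, M. Bonanzinga and M. Matveev, {\em Variations of selective separability}, Topology Appl. 156 (2009), 1241--1252.

\bibitem{BJ} A. J. Berner and I. Juh\'asz, {\em Point-picking games and HFD's}, in: Models and Sets (Aachen, 1983), Lecture Notes in Math. 1103, Springer, 1984, 53--66.

\bibitem{DS} A. Dorantes-Aldama and D. Shakhmatov, {\em Compactness properties defined by open-point games}, arXiv preprint, June 2019.

\bibitem{D} A. Dow, {\em $\pi$-weight and the Fr\'echet--Urysohn property}, Topology Appl. 174 (2014), 56--61.

\bibitem{DG} A. Dow and G. Gruenhage, {\em A point-picking game and semi-selective filters}, Topology Proc. 14 (1989), 221--238.

\bibitem{GS} G. Gruenhage and M. Sakai, {\em Selective separability and its variations}, Topology Appl. 158 (2011), 1352--1359.

\bibitem{H} F. Hausdorff, {\em Summen von $\aleph_1$ Mengen}, Fund. Math. 26 (1936), 241--255.

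\bibitem{HR} M. Hru\v s\'ak and U. A. Ramos-Garc\'ia, {\em Malykhin's problem}, Adv. Math. 262 (2014), 193--212.

\bibitem{J} I. Juh\'asz, {\em On point-picking games}, Topology Proc. 10 (1985), 103--110.

\bibitem{JS} I. Juh\'asz and S. Shelah, {\em $\pi(X)=\delta(X)$ for compact $X$}, Topology Appl. 32 (1989), 289--294.

\bibitem{L} R. Laver, {\em On the consistency of Borel's conjecture}, Acta Math. 137 (1976), 151--169.

\bibitem{N} P. J. Nyikos, {\em Subsets of ${}^\omega\omega$ and the Fr\'echet--Urysohn and $\alpha_i$-properties}, Topology Appl. 48 (1992), 91--116.

\bibitem{Sch} M. Scheepers, {\em Combinatorics of open covers VI: Selectors for sequences of dense sets}, Quaest. Math. 22 (1999), 109--130.

\bibitem{T} S. Todor\v cevi\'c, {\em Analytic gaps}, Fund. Math. 150 (1996), 55--66.

\end{thebibliography}

\end{document}
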